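\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title{Fault-Tolerant $k$-Median and Facility Location:\\
a dependent rounding that preserves every ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that any fractional opening of facilities, in any metric, has a
rounding with exact marginals that preserves the total opening and lets
\emph{every} ball keep \emph{all} of its opening, fractional part included,
within three times its radius. One distribution works for all clients, radii
and coverage requirements, and the factor $3$ is optimal. It follows that the
natural LP for Fault-Tolerant $k$-Median with arbitrary requirements has
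integrality gap at most $3$. The published bounds are $93$ in general and $4$
for equal requirements.

The proof uses no clusters. Each facility gets a tolerance for crowding, we
open a largest set that respects the tolerances, and Brouwer's theorem supplies
tolerances with the right marginals. This does not give a polynomial-time
algorithm. In polynomial time we obtain the guarantee for balls with $17$ in
place of $3$, even under a matroid constraint. This yields a constant-factor
approximation for Fault-Tolerant Matroid Median with arbitrary requirements.
\end{abstract}

\section{Introduction}

A fault-tolerant location problem has a set $\F$ of facilities, a set $\C$ of
clients, and a metric $c$ on $\F\cup\C$, in which distinct points may be at
distance zero. Client $j$ must be connected to $r_j$ different open facilities,
and it pays the sum of its distances to them. In Fault-Tolerant Facility
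Location (FTFL), facility $i$ can be opened at a price $f_i\ge0$. In
Fault-Tolerant $k$-Median, opening is free but limited to $k$ facilities. In
Fault-Tolerant Matroid Median, the open facilities must be independent in a
given matroid.

FTFL goes back to Jain \& Vazirani~\cite{JV}. Its approximation ratio was
brought to $2.408$ by Guha et al.~\cite{GMM}, to $2.076$ by Swamy \&
Shmoys~\cite{SS}, and to $1.725$ by Byrka, Srinivasan \& Swamy~\cite{BSS}, who
combined dependent rounding with a laminar family of clusters and suggested
that such rounding should help in other location problems. Much less is known
under a budget. For Fault-Tolerant $k$-Median, Swamy \& Shmoys~\cite{SS}
obtained the factor $4$ for equal requirements, and Hajiaghayi et
al.~\cite{HHLLS} obtained $93$ for arbitrary ones. The constant factor of
Deng~\cite{Deng} for the matroid problem needs equal requirements. For
$r_j\equiv1$, the $k$-Median LP has integrality gap at least $2$~\cite{JMS},
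and at most $3$ by an exponential-time argument of Archer et al.~\cite{ARS}.
The recent work on iterative rounding and on the approximation thresholds of
$k$-Median and facility location~\cite{BGH,OAI,HMM} also concerns
$r_j\equiv1$.

The clustering of~\cite{BSS} guarantees that a client with $r$ units of
fractional opening within distance $t$ gets $r$ open facilities within distance
$3t$. It is not designed for a client that has only $r-\varepsilon$ units
nearby. If these units are at distance $0$ and the last $\varepsilon$ is at
distance $1$, the LP pays just $\varepsilon$, so the rounding may send this
client away only with probability $O(\varepsilon)$. In~\cite{BSS} the
difficulty disappears because the opening is first scaled up, which a budget
forbids. Without scaling, every tight group of facilities behaves like a
budget of its own, and these groups overlap and occur at all scales.

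In this paper we show that all these budgets can be met together. Write
$B(j,t)=\{i\in\F: c_{ij}\le t\}$ and $y(U)=\sum_{i\in U}y_i$. For every
$y\in[0,1]^\F$ there is a random set $S$ of $\lfloor y(\F)\rfloor$ or
$\lceil y(\F)\rceil$ facilities, with marginals $y$, such that
\begin{equation}\label{eq:intro}
\E\bigl[\min\{r,|S\cap B(j,3t)|\}\bigr]\ \ge\ \min\{r,\,y(B(j,t))\}
\end{equation}
for all points $j$, all radii $t$ and all integers $r\ge1$. The factor $3$
cannot be lowered for any $r$. The closest earlier result that we know is due
to Harris et al.~\cite{HLPST}, who obtained the case $r=1$ with the factor $9$
in polynomial time. Our concern is with all values of $r$ at once. It is then
not enough to find one open facility near each ball, because different units of
opening must be represented by different facilities.

Inequality~\eqref{eq:intro} bounds the integrality gap of Fault-Tolerant
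$k$-Median by $3$, for arbitrary requirements and also in the presence of
opening costs. The same factor holds for every $L_p$ norm of the connection
lengths, and for the sum of the $\ell$ longest connections. For the last
objective, $3$ is the best factor within which the optimum value can be
estimated in polynomial time, unless $\mathrm P=\mathrm{NP}$.

Our main technical contribution is Theorem~\ref{thm:main}, which is stronger
than~\eqref{eq:intro}. It says that any two outcomes of the rounding agree,
near every set of facilities, up to a single facility. The proof borrows two
ideas. Archer et al.~\cite{ARS} chose \emph{maximum} independent sets in a
primal-dual algorithm so that the total number of open facilities changes by
one at a time. Fixing one threshold per participant by a fixed-point argument
is in the spirit of Scarf's theorem on the core~\cite{Scarf}. The new
ingredient is a measure of crowding for which maximality controls the number of
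open facilities in all neighborhoods simultaneously.

We stress that Theorem~\ref{thm:main} is an existence theorem. The LP value
estimates the optimum within the factor $3$, but we do not know how to find the
corresponding solution in polynomial time. Theorem~\ref{thm:poly} is an
efficient version of~\eqref{eq:intro} with a larger constant.

\section{Dependent rounding in a metric}\label{sec:rounding}

Let $n=|\F|$ and $y\in[0,1]^\F$. The dependent rounding of
Srinivasan~\cite{Sri} produces a random set $S\subseteq\F$ with negatively
correlated coordinates and the following two properties.
\begin{description}
\item[(P1): marginals.] $\Pr[i\in S]=y_i$ for all $i\in\F$.
\item[(P2): total sum.] $\lfloor y(\F)\rfloor\le|S|\le\lceil y(\F)\rceil$
with probability one.
\end{description}
As used in~\cite{BSS}, it preserves the sum on every set of a laminar family.
Balls cross each other, so we allow the opening of a set to reappear in its
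neighborhood. For nonempty $U\subseteq\F$ let
\[
N(U)=\{i\in\F:\ \min_{u\in U}c_{iu}\le\diam(U)\},
\]
and let $N(\emptyset)=\emptyset$. Then $U\subseteq N(U)$, and the triangle
inequality gives
\begin{equation}\label{eq:ball}
N(B(j,t))\subseteq B(j,3t).
\end{equation}
An \emph{outcome} of a random set is a value that it takes with positive
probability. The property we are after is the following.
\begin{description}
\item[(P2*): local sums.] For any two outcomes $S,T$ and every
$U\subseteq\F$,
\[
|S\cap U|\ \le\ |T\cap N(U)|+1 .
\]
\end{description}

\begin{theorem}\label{thm:main}
For every finite metric space $\F$ and every $y\in[0,1]^\F$, there is a random
set with at most $n+1$ outcomes that satisfies \textup{(P1)} and
\textup{(P2*)}.
\end{theorem}

This distribution does not depend on the clients or on their requirements.
Property (P2*) does not mention $y$, but together with (P1) it ties the
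outcomes to $y$ from both sides.

\begin{theorem}\label{thm:service}
Let $S$ satisfy \textup{(P1)} and \textup{(P2*)}, and let $U\subseteq\F$.
\begin{enumerate}
\item[(a)] $\E[\min\{r,|S\cap N(U)|\}]\ge\min\{r,y(U)\}$ for every integer
$r\ge1$.
\item[(b)] With probability one, $|S\cap N(U)|\ge\lfloor y(U)\rfloor$ and
$|S\cap U|\le\lceil y(N(U))\rceil$.
\end{enumerate}
\end{theorem}

Part (b) with $U=\F$ is (P2). Part (b) also contains sum preservation on a
laminar family. Add $\F$ to the family, and let the distance between two
different facilities be the size of the smallest member containing both. Then
$N(U)=U$ for every member $U$. We do not claim negative correlation.

Say that a random set $S$ has \emph{stretch} $\sigma$ for $y$ if
\[
\E\bigl[\min\{r,|S\cap B(j,\sigma t)|\}\bigr]\ \ge\ \min\{r,\,y(B(j,t))\}
\]
for all $j\in\F\cup\C$, all $t\ge0$ and all integers $r\ge1$.
By~\eqref{eq:ball}, the two theorems give the statement that we will apply.

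\begin{corollary}\label{cor:stretch}
Every $y\in[0,1]^\F$ has a rounding with \textup{(P1)}, \textup{(P2)} and
stretch $3$.
\end{corollary}

For comparison, \cite{BSS} prove
$\E[\min\{r,|S\cap U|\}]\ge r(1-e^{-y(U)/r})$ for ordinary dependent rounding.
Corollary~\ref{cor:stretch} loses nothing in the amount of service and pays in
the radius instead. Its efficient counterpart is as follows.

\begin{theorem}\label{thm:poly}
Let $y$ be a rational point in the independent-set polytope of a matroid on
$\F$, given by an independence oracle. In polynomial time one can compute a
distribution on independent sets with \textup{(P1)}, \textup{(P2)} and stretch
$17$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:service} are proved in
Sections~\ref{sec:construction} and~\ref{sec:analysis}, and
Theorem~\ref{thm:poly} in Appendix~\ref{app:poly}.

\section{Construction}\label{sec:construction}

\subsection{LP-relaxation}

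One linear program covers our applications. Let $k$ be an integer, and give
each client $j$ a nondecreasing cost function $g_j:[0,\infty)\to[0,\infty)$.
\begin{align}
\text{minimize}\quad & \textstyle\sum_{i\in\F}f_iy_i+
   \sum_{j\in\C}\sum_{i\in\F}g_j(c_{ij})\,x_{ij} \label{lp:obj}\\
\text{subject to}\quad & \textstyle\sum_{i\in\F}x_{ij}\ge r_j
   && \forall j\in\C,\\
& 0\le x_{ij}\le y_i\le1 && \forall i\in\F,\ j\in\C,\\
& y(\F)\le k. \label{lp:k}
\end{align}
With $g_j(t)=t$ this is the natural relaxation of Fault-Tolerant $k$-Median
when $f=0$, and of FTFL when $k=n$. Only the vector $y$ enters the rounding.

\subsection{Crowding}

For each facility $i$, list the other $n-1$ facilities from the farthest to
the nearest, breaking ties arbitrarily. Give them, in this order, the weights
$1,2,4,\dots,2^{n-2}$, and let $w_i(u)$ be the weight of $u$. The
\emph{crowding} of $i$ by a set $Q\subseteq\F\setminus\{i\}$ is
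$w_i(Q)=\sum_{q\in Q}w_i(q)$. It lies between $0$ and $2^n$.

A power of two exceeds the sum of the smaller ones. Hence one facility $u\ne i$
crowds $i$ more than all farther facilities together:
\begin{equation}\label{eq:dominate}
c_{iq}>c_{iu}\ \text{ for all }q\in Q
\quad\Longrightarrow\quad w_i(Q)\le w_i(u)-1 .
\end{equation}

\subsection{Admissible sets}

Let $K=[-1,2^n]^\F$, and let $K_{\mathbb Z}$ be the set of its integer points.
For $b\in K_{\mathbb Z}$ we think of $b_i$ as the amount of crowding that
facility $i$ tolerates at the moment it is opened. A sequence
$(i_1,\dots,i_m)$ of distinct facilities is \emph{$b$-admissible} if
\[
w_{i_l}(\{i_1,\dots,i_{l-1}\})\le b_{i_l}\qquad\text{for }l=1,\dots,m .
\]
A set is $b$-admissible if one of its orderings is. The empty set is always
admissible. For each $b\in K_{\mathbb Z}$, fix a $b$-admissible set $Z(b)$ of
\emph{maximum cardinality}.

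\begin{lemma}\label{lem:boundary}
If $b_i=-1$ then $i\notin Z(b)$. If $b_i=2^n$ then $i\in Z(b)$.
\end{lemma}
\begin{proof}
Crowding is nonnegative, which gives the first claim. If $b_i=2^n$, then $i$
can be appended to any admissible sequence that does not contain it. Appending
does not change the predecessors of the other members, so such a sequence is
not of maximum length. \qed
\end{proof}

\subsection{Opening of facilities by a fixed point}

For a real vector $a\in K$, round each coordinate independently to a
neighboring integer, preserving its mean. The result equals
$b\in K_{\mathbb Z}$ with probability
\[
\mu_a(b)=\prod_{i\in\F}\max\{0,\,1-|a_i-b_i|\}.
\]
Let $S_a=Z(b)$, where $b$ is drawn from $\mu_a$, and let
$p_i(a)=\Pr[i\in S_a]$. Each $p_i$ is a finite sum of functions
$a\mapsto\mu_a(b)$, so it is continuous on $K$.

\begin{lemma}\label{lem:fixed}
For every $y\in[0,1]^\F$ there is $a\in K$ with $p_i(a)=y_i$ for all $i$.
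\end{lemma}
\begin{proof}
Define $\Gamma:K\to K$ by letting $\Gamma(a)_i$ be the point of $[-1,2^n]$
nearest to $a_i+y_i-p_i(a)$. This is a continuous map of a cube into itself,
so by Brouwer's theorem it has a fixed point $a$.

If $-1<a_i<2^n$, then $\Gamma(a)_i=a_i$ forces $p_i(a)=y_i$. If $a_i=-1$, then
$p_i(a)=0$ by Lemma~\ref{lem:boundary}. Thus $-1=\Gamma(a)_i=-1+y_i$, and
$y_i=0$ as well. If $a_i=2^n$, then $p_i(a)=1$. Thus
$2^n=\Gamma(a)_i=2^n+y_i-1$, and $y_i=1$ as well. \qed
\end{proof}

We open the random set $S_a$, for a vector $a$ given by Lemma~\ref{lem:fixed}.

\section{Analysis}\label{sec:analysis}

The set $Z(b)$ may change completely when one tolerance changes by one. We
first show that its local counts cannot change much. We then turn this into a
bound on the amount of service, and finally into a bound on the cost.

\subsection{Exchanging facilities between outcomes}

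\begin{lemma}\label{lem:exchange}
Let $b,b'\in K_{\mathbb Z}$ satisfy $|b_i-b'_i|\le1$ for all $i$. Let $S=Z(b)$
and $T=Z(b')$. Then $|S\cap U|\le|T\cap N(U)|+1$ for every $U\subseteq\F$.
\end{lemma}
\begin{proof}
We may assume that $S\cap U\ne\emptyset$. Fix a $b$-admissible ordering of $S$
and a $b'$-admissible ordering of $T$. Let $u$ be the first element of
$S\cap U$, and put
\[
X=(S\cap U)\setminus\{u\},\qquad Q=T\setminus N(U).
\]
These sets are disjoint, because $X\subseteq U\subseteq N(U)$. List $Q$ in the
order of $T$, followed by $X$ in the order of $S$. We claim that this sequence
is $b'$-admissible.

A member of $Q$ is preceded only by facilities that preceded it in $T$, so its
tolerance is respected.

Now let $i\in X$, and let $P$ be the set of members of $X$ that come before
$i$. In the new sequence the predecessors of $i$ are $P\cup Q$. In $S$ they
included $P\cup\{u\}$, so $w_i(P)+w_i(u)\le b_i$. Both $i$ and $u$ lie in $U$,
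and every $q\in Q$ lies outside $N(U)$. Therefore
$c_{iq}>\diam(U)\ge c_{iu}$ for all $q\in Q$. By~\eqref{eq:dominate},
\[
w_i(P\cup Q)\ \le\ w_i(P)+w_i(u)-1\ \le\ b_i-1\ \le\ b'_i ,
\]
which proves the claim.

Since $T$ is a largest $b'$-admissible set, $|Q|+|X|\le|T|$. In other words,
$|S\cap U|-1\le|T\cap N(U)|$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The set $S_a$ satisfies (P1) by Lemma~\ref{lem:fixed}. If $\mu_a(b)>0$, then
$b_i\in\{\lfloor a_i\rfloor,\lceil a_i\rceil\}$ for all $i$. So
Lemma~\ref{lem:exchange} applies to any two outcomes, and (P2*) holds. By
Carath\'eodory's theorem, $y$ is a convex combination of the incidence vectors
of at most $n+1$ of these outcomes. This combination still satisfies both
properties. \qed
\end{proof}

\subsection{Amount of service near a set}

\begin{proof}[of Theorem~\ref{thm:service}]
Let $q$ be the minimum of $|T\cap N(U)|$ over all outcomes $T$. By (P2*), every
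outcome $S$ has $|S\cap U|\le q+1$.

(a) If $r\le q$, the expectation equals $r$. If $r\ge q+1$, then
$\min\{r,|S\cap N(U)|\}\ge|S\cap U|$ for every outcome, and
$\E[|S\cap U|]=y(U)$ by (P1).

(b) The first bound is trivial if $y(U)<1$. Otherwise apply (a) with
$r=\lfloor y(U)\rfloor$: a variable that is at most $r$ and has mean at least
$r$ is always equal to $r$. For the second bound, note that
$q\le\E[|S\cap N(U)|]=y(N(U))$. If equality holds, then
$|S\cap U|\le|S\cap N(U)|=q$ for every outcome. If not, then
$q+1\le\lceil y(N(U))\rceil$. \qed
\end{proof}

\subsection{Calculation}

Let $d_l(j,S)$ be the distance from $j$ to its $l$-th nearest facility in $S$,
and write $z^+=\max\{z,0\}$.

\begin{lemma}\label{lem:cost}
Let $(x,y)$ be feasible for~\eqref{lp:obj}--\eqref{lp:k}, and let $S$ have
stretch $\sigma$ for $y$. Then, for every client $j$, we have $|S|\ge r_j$ with
probability one, and every nondecreasing $g:[0,\infty)\to[0,\infty)$ satisfies
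\[
\E\Bigl[\sum_{l=1}^{r_j}g\bigl(d_l(j,S)/\sigma\bigr)\Bigr]
\ \le\ \sum_{i\in\F}g(c_{ij})\,x_{ij}.
\]
\end{lemma}
\begin{proof}
For large $t$ we have $y(B(j,t))=y(\F)\ge r_j$, so the definition of stretch
forces $|S|\ge r_j$. For any $t\ge0$, the number of indices $l\le r_j$ with
$d_l(j,S)/\sigma>t$ is $r_j-\min\{r_j,|S\cap B(j,\sigma t)|\}$. Its expectation
is at most
\[
\bigl(r_j-y(B(j,t))\bigr)^+\ \le\ \sum_{i:\,c_{ij}>t}x_{ij}.
\]
This proves the inequality when $g$ is the indicator of $(t,\infty)$. For
$g\equiv1$ it is a constraint of the LP. Only finitely many arguments of $g$
occur, and on these a general $g$ is a nonnegative combination of such
functions. \qed
\end{proof}

\begin{theorem}\label{thm:lp}
For every feasible solution $(x,y)$ of~\eqref{lp:obj}--\eqref{lp:k} there is a
set $S$ with $\max_jr_j\le|S|\le k$ and
\[
\sum_{i\in S}f_i+\sum_{j\in\C}\sum_{l=1}^{r_j}g_j\bigl(d_l(j,S)/3\bigr)
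\ \le\ \sum_{i\in\F}f_iy_i+\sum_{j\in\C}\sum_{i\in\F}g_j(c_{ij})\,x_{ij}.
\]
\end{theorem}
\begin{proof}
Take the random set of Corollary~\ref{cor:stretch}. By (P2), all its outcomes
have at most $k$ elements. By (P1) and Lemma~\ref{lem:cost}, the inequality
holds in expectation, so it holds for some outcome. \qed
\end{proof}

\begin{corollary}\label{cor:gaps}
Let the requirements be arbitrary, and let at most $k$ facilities be allowed.
\begin{enumerate}
\item[(i)] For every fractional solution with opening cost $F^*$ and
connection cost $C^*$, there is an integral solution of cost at most
$F^*+3C^*$. In particular, the integrality gap of Fault-Tolerant $k$-Median is
at most $3$.
\item[(ii)] Suppose that the objective is the $L_p$ norm of the $\sum_jr_j$
connection lengths, where $1\le p<\infty$. Let $V$ be the LP optimum for $f=0$
and $g_j(t)=t^p$. Then $V^{1/p}\le\mathrm{OPT}\le3V^{1/p}$.
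\item[(iii)] Suppose that the objective is the sum of the $\ell$ longest
connections. Then one can compute in polynomial time a number $V$ with
$V\le\mathrm{OPT}\le3V$. No smaller constant is possible unless
$\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) apply Theorem~\ref{thm:lp} with $g_j(t)=3t$, and for (ii) with
$g_j(t)=t^p$.

For (iii), the sum of the $\ell$ largest entries of a vector $v$ is at most
$\ell\tau+\sum_s(v_s-\tau)^+$ for every $\tau$, with equality when $\tau$ is
the $\ell$-th largest entry. Let $\mathrm{LP}(\tau)$ be the LP optimum for
$f=0$ and $g_j(t)=(t-\tau)^+$. Let $V$ be the minimum of
$\ell\tau+\mathrm{LP}(\tau)$ over all client--facility distances $\tau$. The
equality case gives $V\le\mathrm{OPT}$. For the minimizing $\tau$,
Theorem~\ref{thm:lp} gives a set $S$ whose objective value is at most
\[
3\ell\tau+\sum_{j,l}\bigl(d_l(j,S)-3\tau\bigr)^+
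=3\Bigl(\ell\tau+\sum_{j,l}\bigl(d_l(j,S)/3-\tau\bigr)^+\Bigr)\le3V.
\]
The case $\ell=1$, $r_j\equiv1$ is the $k$-Supplier problem, for which it is
NP-hard to distinguish optimum $1$ from optimum $3$~\cite{HS}. \qed
\end{proof}

The bound in (i) extends to the weighted objectives of~\cite{GMM,BSkS}, where
a client pays $\sum_{l\le r}\omega_l\,d_l(j,S)$ with
$\omega_1\ge\dots\ge\omega_r\ge\omega_{r+1}=0$. Replace such a client by $r$
copies at the same point, the $l$-th having requirement $l$ and its cost
function multiplied by $\omega_l-\omega_{l+1}$.

\begin{corollary}\label{cor:matroid}
Fault-Tolerant Matroid Median with arbitrary requirements and opening costs has
a polynomial-time $17$-approximation algorithm.
\end{corollary}
\begin{proof}
Solve the LP with $g_j(t)=t$, $k=n$, and $y$ restricted to the matroid
polytope. Apply Theorem~\ref{thm:poly} and return the cheapest outcome. By (P1)
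and Lemma~\ref{lem:cost}, it is feasible and costs at most $F^*+17C^*$. \qed
\end{proof}

\subsection{The factor three is necessary}

\begin{proposition}
For every integer $r\ge1$ there is an instance and a vector $y$ with the
following property. Every random set satisfying \textup{(P1)} has an outcome in
which some client $j$ with $y(B(j,1))=r$ has no open facility at distance less
than $3$. In particular, no stretch below $3$ is possible.
\end{proposition}
\begin{proof}
We use the usual set-cover metric. Take $4r$ facilities with $y_i=1/2$. For
each set of $2r$ facilities, create a client at distance $1$ from its members
and at distance $3$ from the other facilities. All other distances between
different points are $2$. Since $\E[|S|]=2r$, some outcome leaves at least $2r$
facilities closed. Take a client that corresponds to $2r$ of them. \qed
\end{proof}

\noindent\textbf{Concluding remarks.}
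Sum preservation extends from laminar families to all balls of a metric, at
the price of a factor of exactly $3$ in the radius. The main question left open
is whether stretch $3$ can be reached in polynomial time. Our construction is
inefficient in two places: it uses largest admissible sets, and it uses a fixed
point. We also do not know whether stretch $3$ is attainable under a matroid
constraint. Finally, although $3$ is optimal for the rounding theorem, we do
not claim that it is optimal for the sum of distances. The integrality gap of
Fault-Tolerant $k$-Median lies between $2$ and $3$.

\appendix
\begin{center}
\Large{\textbf{Appendix}}
\end{center}

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

We build a laminar family of clusters, one distance scale at a time, and
preserve the sum on each cluster. Step~1 below is the minimal merging rule
of~\cite{BSS}. Step~2 adapts the greedy choice by largest opening that
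\cite{HLPST} use for equal radii. Grouping radii into geometric classes is
standard; see, for example, \cite{BCCN}.

\subsection{Clustering}

Write $\fr(A)=y(A)-\lfloor y(A)\rfloor$ for $A\subseteq\F$. Let $\delta$ be the
smallest positive distance, or $1$ if there is none. Put $\rho_0=0$ and
$\rho_h=4^{h-1}\delta$ for $h\ge1$. Let $H$ be the first index for which
$\rho_H$ is at least the largest distance.

Let $\PP_{-1}$ be the partition of $\F$ into singletons. Phase $h=0,\dots,H$
coarsens $\PP_{h-1}$ into a partition $\PP_h$. The \emph{balls of the phase}
are the sets $B(j,t)$ with $j\in\F\cup\C$ and $t\le\rho_h$; there are
polynomially many. For such a ball $B$, let $\widehat B$ be the union of the
parts of $\PP_{h-1}$ that meet $B$. The sets $\widehat B$ stay fixed during the
phase. Start with the parts of $\PP_{h-1}$ as the clusters.
\begin{enumerate}
\item While some $\widehat B$ contains a family of clusters whose values $\fr$
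sum to at least $1$, merge an inclusion-wise minimal such family into one
cluster.
\item Declare all clusters unmarked. While an unmarked cluster remains,
consider the sets $\widehat B$ that contain one. Choose the set for which the
sum of $\fr$ over its unmarked clusters is largest. Merge these clusters into
one cluster and mark it.
\end{enumerate}
The resulting clusters form $\PP_h$.

Every cluster lies in some $\widehat B$ at all times. For a part of
$\PP_{h-1}$, take a ball of radius $0$ around one of its facilities; for a
merged cluster this holds by construction. Each merge in Step~1 involves at
least two clusters, and each iteration of Step~2 removes an unmarked cluster.
So both steps end after at most $n$ iterations.

Let $D_h$ be the largest diameter of a part of $\PP_h$. Then $D_{-1}=0$ and
$D_h\le2\rho_h+2D_{h-1}$. Hence $D_0=0$, and since $\rho_{h-1}\le\rho_h/4$ for
$h\ge1$, induction gives
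\begin{equation}\label{eq:diam}
D_h\le4\rho_h .
\end{equation}

\begin{lemma}\label{lem:phase}
For every ball $B$ of phase $h$ there are an integer $q$ and a number
$m\in[0,1)$ with $q+m\ge y(B)$ such that
\[
\sum_{A\in\PP_h:\ A\cap B\ne\emptyset}\lfloor y(A)\rfloor\ \ge\ q
\]
and, if $m>0$, some $A\in\PP_h$ that meets $B$ has $\fr(A)\ge m$.
\end{lemma}
\begin{proof}
Clusters are unions of parts of $\PP_{h-1}$, so a cluster meets $\widehat B$ if
and only if it meets $B$. With sums taken over the current clusters, define
\[
\Phi=\sum_{A\cap\widehat B\ne\emptyset}\lfloor y(A)\rfloor
     +\sum_{A\subseteq\widehat B}\fr(A).
\]
Initially $\Phi=y(\widehat B)\ge y(B)$. Suppose that Step~1 merges a family
$\mathcal X$ into a cluster $A^*$. If $A^*$ lies inside $\widehat B$ or is
disjoint from it, then $\Phi$ does not change. Otherwise the members of
$\mathcal X$ inside $\widehat B$ form a proper subfamily, and by minimality
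their values $\fr$ sum to less than $1$. The contribution of $\mathcal X$ to
$\Phi$ was then less than
$\sum_{A\in\mathcal X}\lfloor y(A)\rfloor+1\le\lfloor y(A^*)\rfloor$. So Step~1
never decreases $\Phi$.

Let $q$ and $m$ be the two sums in $\Phi$ at the end of Step~1. Then
$q+m\ge y(B)$, and $m<1$ because Step~1 has stopped. Merging cannot decrease
the first sum, which gives the displayed inequality.

Suppose that $m>0$, and consider the first iteration of Step~2 that uses a
cluster inside $\widehat B$. At that moment $\widehat B$ offers the sum $m$, so
the chosen sum is at least $m$. It is less than $1$ because Step~1 has stopped.
It therefore equals $\fr(A)$ for the new cluster $A$, which meets $B$ and
belongs to $\PP_h$. \qed
\end{proof}

\subsection{Opening of facilities}

The family $\LL=\PP_{-1}\cup\PP_0\cup\dots\cup\PP_H\cup\{\F\}$ is laminar.
Consider the polytope of all $z$ in the matroid polytope with
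\[
\lfloor y(A)\rfloor\le z(A)\le\lceil y(A)\rceil\qquad\text{for all }A\in\LL .
\]
It contains $y$, and it is integral by the usual argument for matroid
intersection. At a vertex, the tight rank constraints are spanned by those of a
chain of sets, and the incidence matrix of a union of two laminar families is
totally unimodular~\cite[Chapter~41]{Sch}.

The polytope has a polynomial-time separation oracle. A rational point of such
a polytope can be written as a convex combination of vertices in polynomial
time~\cite[Chapter~6]{GLS}. Do this for $y$, and let $S$ be a random vertex of
the combination. Then $S$ is independent and satisfies (P1) and (P2). Moreover,
for each $A\in\LL$, the count $|S\cap A|$ equals $\lfloor y(A)\rfloor+1$ with
probability $\fr(A)$, and equals $\lfloor y(A)\rfloor$ otherwise.

It remains to bound the stretch. Let $B=B(j,t)$ be nonempty. We may decrease
$t$ to the largest distance from $j$ to a member of $B$, so that $t=0$ or
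$\delta\le t\le\rho_H$. Let $h$ be the first phase with $\rho_h\ge t$. Then
$\rho_h\le4t$, so by~\eqref{eq:diam} every part of $\PP_h$ that meets $B$ lies
in $B(j,17t)$. By Lemma~\ref{lem:phase}, the count $|S\cap B(j,17t)|$ is always
at least $q$, and it is at least $q+1$ with probability at least $m$. Hence,
for every integer $r\ge1$,
\[
\E\bigl[\min\{r,|S\cap B(j,17t)|\}\bigr]\ \ge\ \min\{r,q+m\}
\ \ge\ \min\{r,y(B)\}.
\]
This proves Theorem~\ref{thm:poly}. \qed

\end{document}
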